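# Time fractional monotone flows: Maximal regularity and numerics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evolution driven by a Caputo derivative of order $\alpha\in(0,1)$ and an arbitrary maximal monotone operator in a Hilbert space. We prove maximal $L^p$ regularity for every $1<p<\infty$, and we characterize the initial values and the weights for which it holds. For merely integrable right hand sides, the equation holds almost everywhere and a weak type estimate is valid. Maximal regularity also holds for the implicit deconvolution scheme, with no restriction on the time steps. From this we obtain optimal rates of convergence for rough data.

## 1. Introduction

Linear evolution equations with a fractional time derivative have a complete $L^p$ theory. Much less is available for nonlinear and nonsmooth problems. There the basic estimate comes from the chain rule for an energy, which ties the theory to gradient flows and to $p=2$. Our goal is to remove both restrictions.

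Let $\mathcal H$ be a real separable Hilbert space, $A$ a maximal monotone operator in $\mathcal H$, $\alpha\in(0,1)$, and $T>0$. We consider
$$D_c^\alpha u(t)+Au(t)\ni f(t),\quad t\in(0,T),\qquad u(0)=u_0, \tag{1.1}$$
where $D_c^\alpha$ is the Caputo derivative. Li and Salgado [12, Theorems 4.5 and 5.1] treated $A=\partial\Phi$, with $\Phi$ convex, lower semicontinuous and bounded below. They assumed $u_0\in D(\Phi)$ and $f\in L^2_\alpha$, where
$$\|f\|_{L^p_\alpha}^p=\sup_{0\le t\le T}\int_0^t(t-s)^{\alpha-1}|f(s)|^p\,ds .$$
They proved that there is a unique solution, that it lies in $C^{0,\alpha/2}$, and that their scheme converges at rate $\tau^{\alpha/2}$ on any partition with maximal step $\tau$.

Let $A_\mu$ be the Yosida approximation of $A$, and set $\kappa(t)=|A_{t^\alpha}u_0|$. Our main result, Theorem 4.2, is the equivalence
$$\|D_c^\alpha u\|_{L^p(\omega)}+\|f-D_c^\alpha u\|_{L^p(\omega)}\ \simeq\ \|f\|_{L^p(\omega)}+\|\kappa\|_{L^p(\omega)}. \tag{1.2}$$
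It holds for every maximal monotone $A$, every $1<p<\infty$, and every weight $\omega$ in Sawyer's one-sided class. The constants do not depend on $A$ or $T$. The class of weights cannot be enlarged, and (1.2) fails for $p=1$, for $p=\infty$, and for $\alpha=1$. The well posedness theorem of [12] follows from the case $A=\partial\Phi$, $p=2$, $\omega(s)=(t-s)^{\alpha-1}$. We also prove the following.

- For all $u_0\in\mathcal H$ and $f\in L^1$, the equation holds almost everywhere, with a derivative in weak $L^1$ (Theorem 4.3).
- The scheme of [12] satisfies the upper bound in (1.2) on every partition (Theorem 4.4).
- For data of class $L^p_\alpha$, the solution lies in $C^{0,\alpha(1-1/p)}$ and the scheme converges with order $\alpha\min\{1-1/p,1/2\}$. This order is optimal for every $p$ (Corollary 4.9 and Section 5).

Let us comment on earlier work. Fractional gradient flows were also studied by Li and Liu [11], and by Akagi [1], who obtained strong solutions for $f\in L^2$. Reference [1] allows more general memory kernels, which we do not consider. Nonconvex and time dependent energies are treated in [2, 14], again in an $L^2$ setting. Generalized solutions for accretive operators go back to Gripenberg [7], where strong solutions require $f$ to be of bounded variation. For linear operators, see [18] for maximal regularity, [5] for one-sided weights, and [9] for discrete versions on uniform grids. To our knowledge, in the nonlinear case (1.2) is new for gradient flows when $p\neq2$, and for general monotone operators even when $p=2$.

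Several of our tools are adaptations. We replace the Calderón–Zygmund decomposition by a nonlinear, vector valued version of the obstacle decomposition that Ouyang, Spector and Stockdale [15] used for Riesz transforms; see also the $L^1$ estimates of Brézis and Strauss [4]. Our Hölder estimate doubles the variables, in the spirit of [8]. Weights are handled by good-$\lambda$ inequalities, as in [6].

The paper is organized as follows. Section 2 collects preliminaries, and Section 3 concerns the discrete Caputo derivative. Section 4 proves maximal regularity, first for the scheme and then for (1.1). Section 5 contains the error analysis, and Section 6 treats Lipschitz perturbations.

## 2. Notation and preliminaries

We write $|\cdot|$ for the norm of $\mathcal H$ and for Lebesgue measure, and $p'=p/(p-1)$. Functions on $(0,T)$ are extended by zero to negative times. Unless stated otherwise, $C$ depends only on $\alpha$ and, when they are present, on $p$ and the constant $[\omega]_p$ defined below.

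### 2.1. Monotone operators

We identify $A$ with its graph and set $J_\mu=(I+\mu A)^{-1}$ and $A_\mu=(I-J_\mu)/\mu$. We use the following facts from [3].

- $A_\mu$ is monotone and $1/\mu$-Lipschitz, $A_\mu x\in AJ_\mu x$, and $|A_\mu x|\le|y|$ for $y\in Ax$.
- The function $\mu\mapsto|A_\mu x|$ is continuous and nonincreasing. If it is bounded by $L$, then $Ax$ has an element of norm at most $L$.
- Maximal monotonicity is preserved by adding a Lipschitz monotone map, or the subdifferential of a continuous convex function.
- A maximal monotone operator that is strongly monotone is onto.

In particular,
$$\kappa(t)\le|y|+t^{-\alpha}|u_0-x|\qquad\text{for all }(x,y)\in A. \tag{2.1}$$

### 2.2. One-sided weights

Let $1<p<\infty$. A *weight* is a positive function $\omega$ such that $\omega$ and $\omega^{1-p'}$ are integrable on $(0,T)$. Then $L^\infty\subset L^p(\omega)\subset L^1$. We write $\omega(E)=\int_E\omega$, and we say that $\omega\in\mathcal A_p^-$ if
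$$[\omega]_p=\sup_{0\le a<b<c\le T}\frac1{(c-a)^p}\int_b^c\omega\ \Big(\int_a^b\omega^{1-p'}\Big)^{p-1}<\infty .$$
This class contains the Muckenhoupt class. The associated maximal function is
$$Mf(t)=\sup_{r>0}\frac1r\int_{t-r}^t|f|.$$

**Proposition 2.1** (maximal inequality [17, 13]). *If $\omega\in\mathcal A_p^-$, then $M$ is bounded on $L^p(\omega)$, and on $L^q(\omega)$ for some $q\in(1,p)$. The exponent $q$ and both norms depend only on $p$ and $[\omega]_p$.*

The references work on $\mathbb R$. To pass to $(0,T)$, take $\delta>0$ such that $L=\sup_{c>\delta}(c-\delta)^{-1}\int_\delta^c\omega$ is finite, as it is for almost every $\delta$. Replace $\omega$ by $L$ on $(-\infty,\delta)$ and by $0$ on $(T,\infty)$. The new weight has constant at most $2^p(1+[\omega]_p)$. Then let $\delta\downarrow0$.

**Lemma 2.2** (thin sets). *Let $\omega\in\mathcal A_p^-$ and $\varepsilon>0$. There is $\eta>0$, depending only on $\varepsilon,p,[\omega]_p$, with the following property. If $E\subset(a,b)\subset(0,T)$ and $|E\cap(a,t)|\le\eta(t-a)$ for all $t\in E$, then $\omega(E)\le\varepsilon\,\omega((a,b))$.*

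*Proof.* By continuity, the hypothesis extends to the closure of $E$, and hence to all $t>a$. Take $\eta=2^{-n}$. For $1\le k\le n$, let $O_k$ be the set of $s>a$ such that $|E\cap(s,t)|>2^{-k}(t-s)$ for some $t>s$. These are open subsets of $(a,b)$. They increase with $k$ and contain almost all of $E$.

A component $(c,d)$ of $O_k$ satisfies $|E\cap(c,d)|\ge2^{-k}(d-c)$, by the rising sun lemma. It also satisfies $|E\cap(c,t)|\le2^{-k}(t-c)$ for all $t>c$, since $c\notin O_k$; for $c=a$ this is the hypothesis.

Let $s$ belong to a component $(c',d')$ of $O_{k-1}$, contained in the component $(c,d)$ of $O_k$. Then
$$|O_{k-1}\cap(c,d')|\le2^{k-1}|E\cap(c,d')|\le\tfrac12(d'-c).$$
The rest of $(c,d')$ lies in $(c,s)$, so $M1_{O_k\setminus O_{k-1}}(s)\ge\frac12$. Proposition 2.1 gives $\omega(E)\le C\omega(O_k\setminus O_{k-1})$. Summing over $k$, we get $(n-1)\omega(E)\le C\omega((a,b))$. ∎

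### 2.3. The Caputo derivative

For $t>0$ set $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $\nu(t)=-g_{1-\alpha}'(t)$; both vanish for $t<0$. For $w\in L^1(0,T)$, let $\partial^\alpha w=(g_{1-\alpha}*w)'$, as a distribution on $(-\infty,T)$. Then $w=g_\alpha*\partial^\alpha w$, and
$$D_c^\alpha u=\partial^\alpha[(u-u_0)1_{t>0}].$$
Inequalities between distributions supported in $[0,T)$ are preserved by convolution with a nonnegative kernel supported in $[0,\infty)$.

If $\partial^\alpha w\in L^2$, then by [10, Proposition 3.11]
$$\tfrac12\partial^\alpha|w|^2\le\langle\partial^\alpha w,w\rangle,\qquad\text{and so}\qquad\tfrac12g_{1-\alpha}(T)\int_0^T|w|^2\le\int_0^T\langle\partial^\alpha w,w\rangle. \tag{2.2}$$

The truncated Marchaud derivative satisfies [16, §6.1]
$$\partial_\varepsilon^\alpha w(t):=\int_\varepsilon^\infty\big(w(t)-w(t-s)\big)\nu(s)\,ds=\mathcal K_\varepsilon*\partial^\alpha w(t), \tag{2.3}$$
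where, for $t>0$,
$$\mathcal K_\varepsilon(t)=\partial^\alpha_\varepsilon g_\alpha(t)=\frac{\sin\pi\alpha}{\pi}\,\frac{t^\alpha-(t-\varepsilon)_+^\alpha}{\varepsilon^\alpha t}.$$
The $\mathcal K_\varepsilon$ are dilates of a nonincreasing probability density. Hence $\partial_\varepsilon^\alpha w\to\partial^\alpha w$ almost everywhere whenever $\partial^\alpha w\in L^1$.

We shall need the remainder in the chain rule; compare [19]. For $\delta>0$ let $\phi_\delta(z)=\sqrt{\delta^2+|z|^2}-\delta$, and define
$$B_\delta w(t,s)=\phi_\delta(w(t-s))-\phi_\delta(w(t))-\langle\nabla\phi_\delta(w(t)),w(t-s)-w(t)\rangle\ge0 .$$
Set $\mathcal B_\delta w(t)=\int_0^\infty B_\delta w(t,s)\nu(s)\,ds$. Directly from the definitions,
$$\partial_\varepsilon^\alpha\phi_\delta(w)+\int_\varepsilon^\infty B_\delta w(\cdot,s)\nu(s)\,ds=\langle\partial_\varepsilon^\alpha w,\nabla\phi_\delta(w)\rangle. \tag{2.4}$$
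For smooth $w$ we may take $\varepsilon=0$. Mollification and Fatou's lemma then show that, whenever $\partial^\alpha w\in L^1$,
$$\partial^\alpha\phi_\delta(w)+\mathcal B_\delta w\le\langle\partial^\alpha w,\nabla\phi_\delta(w)\rangle\quad\text{in the sense of distributions}. \tag{2.5}$$

## 3. The discrete Caputo derivative

Let $\mathcal P=\{0=t_0<\dots<t_N=T\}$, $I_n=(t_{n-1},t_n]$, $\tau_n=|I_n|$, and $\tau=\max\tau_n$. Given $W=(W_n)_{n=0}^N$, let $\overline W$ be the step function equal to $W_n$ on $I_n$. Let $\widehat W$ be the unique function with $\widehat W(t_n)=W_n$ whose Caputo derivative is constant on each $I_n$. We call that constant $(DW)_n$, and set $(DW)_0=0$. Thus
$$\widehat W=W_0+g_\alpha*\overline{DW}.$$

**Proposition 3.1** (positivity [12, Propositions 3.1, 3.3 and 3.5]). *On every partition,*
$$(DW)_n=\sum_{i<n}b_{ni}(W_n-W_i),\qquad b_{ni}>0,\qquad b_{n+1,i}\le b_{ni}\quad(0\le i<n).$$
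*Moreover, $\widehat W(t)=\sum_{i\le n}\varphi_i(t)W_i$ for $t\in I_n$, where $\varphi_i\ge0$ and $\sum_i\varphi_i=1$.*

In particular, if $\psi_n\ge0$ and $\psi_0=0$, then
$$\int_0^t\overline{D\psi}=g_{1-\alpha}*\widehat\psi(t)\ge0\qquad(0\le t\le T). \tag{3.1}$$
We need two further properties.

**Lemma 3.2** (tails and linear functions).

1. *For $m<n$, the sum $\beta_{nm}=\sum_{i\le m}b_{ni}$ satisfies $g_{1-\alpha}(t_n-t_m)\le\beta_{nm}\le(t_n-t_m)^{-\alpha}$.*
2. *For the sequence $\ell_n=t_n$ we have $\widehat\ell(t)\ge t$, and $(D\ell)_n$ is nondecreasing in $n\ge0$.*

*Proof.* Let $W_i=1$ for $i>m$ and $W_i=0$ otherwise, so that $(DW)_n=\beta_{nm}$. The function $\widehat W$ vanishes up to $t_m$ and is at most $1$. Letting $\varepsilon\downarrow0$ in (2.3) at $t=t_n$ gives
$$\beta_{nm}=\int_0^\infty\big(1-\widehat W(t_n-s)\big)\nu(s)\,ds\ge g_{1-\alpha}(t_n-t_m).$$
Since $\beta_{jm}$ is nonincreasing in $j>m$, we also have
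$$1=g_\alpha*\overline{DW}(t_n)\ge\beta_{nm}\frac{(t_n-t_m)^\alpha}{\Gamma(1+\alpha)}\ge\beta_{nm}(t_n-t_m)^\alpha .$$

For the second claim, add a node $t_{-1}=-R$ and let
$$h(t)=\alpha^{-1}R^{1-\alpha}\big((t+R)^\alpha-R^\alpha\big).$$
On the enlarged partition $h$ has constant Caputo derivative, so it is its own interpolant. Now raise its nodal value at $-R$ from $-R/\alpha$ to $0=h(0)$. By Proposition 3.1 the new interpolant is at least $h$. The new discrete derivative is a constant minus $(R/\alpha)b_{n,-1}$, so it is nondecreasing. It vanishes on $(-R,0]$. Therefore, on $[0,T]$, the new interpolant and derivative are those of $(h(t_n))_{n\ge0}$ on $\mathcal P$. As $R\to\infty$ we have $h(t)\to t$, which proves the claim. ∎

## 4. Time fractional monotone flows: Theory

### 4.1. Solutions and main results

**Definition 4.1** (strong and mild solutions). Let $u_0\in\mathcal H$ and $f\in L^1(0,T)$. A *strong solution* of (1.1) is a function $u=u_0+g_\alpha*V$, with $V=D_c^\alpha u\in L^1(0,T)$, such that $\xi=f-V\in Au$ almost everywhere. A *mild solution* is an $L^1$ limit of strong solutions with initial value $u_0$ whose right hand sides converge to $f$ in $L^1$.

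**Theorem 4.2** (well posedness). *Let $A$ be maximal monotone, $1<p<\infty$, $\omega\in\mathcal A_p^-$, $u_0\in\mathcal H$, and $f\in L^1(0,T)$. Problem (1.1) has a strong solution with $D_c^\alpha u,\xi\in L^p(\omega)$ if and only if $f,\kappa\in L^p(\omega)$. This solution is unique, and*
$$C^{-1}\big(\|f\|_{L^p(\omega)}+\|\kappa\|_{L^p(\omega)}\big)\le\|D_c^\alpha u\|_{L^p(\omega)}+\|\xi\|_{L^p(\omega)}\le C\big(\|f\|_{L^p(\omega)}+\|\kappa\|_{L^p(\omega)}\big).$$
*The constant depends only on $\alpha$, $p$ and $[\omega]_p$.*

At the endpoint $p=1$ we have the following.

**Theorem 4.3** (integrable data). *For every $u_0\in\mathcal H$ and $f\in L^1(0,T)$ there is a unique mild solution $u$. The limit $V=\lim_{\varepsilon\downarrow0}\partial_\varepsilon^\alpha[(u-u_0)1_{t>0}]$ exists almost everywhere, $f-V\in Au$ almost everywhere, and*
$$\lambda\,|\{|V|>\lambda\}|\le C\big(\|f\|_{L^1}+T\kappa(T)\big)\qquad\text{for all }\lambda>0.$$

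We reach Theorem 4.2 through the scheme of [11, 12]:
$$U_0=u_0,\qquad\Xi_n:=F_n-(DU)_n\in AU_n,\quad1\le n\le N. \tag{4.1}$$
Each step evaluates a resolvent of $A$, so $U$ is well defined.

**Theorem 4.4** (discrete maximal regularity). *Let $1<p<\infty$ and $\omega\in\mathcal A_p^-$. For every partition and all $u_0,F_1,\dots,F_N\in\mathcal H$,*
$$\|\overline{DU}\|_{L^p(\omega)}+\|\overline\Xi\|_{L^p(\omega)}\le C\big(\|\overline F\|_{L^p(\omega)}+\|\kappa\|_{L^p(\omega)}\big).$$
*The constant depends only on $\alpha$, $p$ and $[\omega]_p$.*

We call a problem *normalized* if $0\in A0$ and $u_0=0$. Then $\kappa=0$, and the equation also holds for negative times. Every problem can be normalized. Given $(x,y)\in A$, replace $A$ by $A^{x,y}=A(x+\cdot)-y$, and set
$$\tilde u=u-x,\qquad\tilde f=f-y+g_{1-\alpha}\,(u_0-x)\qquad\text{on }(0,T). \tag{4.2}$$
For the scheme, set $\tilde U_0=0$ and
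$$\tilde U_n=U_n-x,\qquad\tilde F_n=F_n-y+b_{n0}(u_0-x)\qquad(n\ge1). \tag{4.3}$$
These substitutions preserve solutions. They replace $\xi$ by $\xi-y$, and $\Xi_n$ by $\Xi_n-y$.

### 4.2. Integrable data

**Lemma 4.5** (comparison). *Let $u_1,u_2$ be mild solutions of a normalized problem with right hand sides $f_1,f_2$, and let $w=u_1-u_2$. Then*
$$\partial^\alpha\phi_\delta(w)+\mathcal B_\delta w\le\langle f_1-f_2,\nabla\phi_\delta(w)\rangle,\qquad\int_0^T\mathcal B_\delta w\le\int_0^T\langle f_1-f_2,\nabla\phi_\delta(w)\rangle. \tag{4.4}$$
*Without normalization, mild solutions and discrete solutions satisfy*
$$|u-u'|\le|u_0-u_0'|+g_\alpha*|f-f'|,\qquad|\widehat U-\widehat U'|\le|u_0-u_0'|+g_\alpha*|\overline F-\overline F'|, \tag{4.5}$$
*where primes mark a second set of data and its solutions.*

*Proof.* The vector $\nabla\phi_\delta(w)$ is a positive multiple of $w$. So, for strong solutions, the first inequality in (4.4) follows from (2.5) and monotonicity. It passes to $L^1$ limits by Fatou's lemma. Integrating it and discarding $g_{1-\alpha}*\phi_\delta(w)\ge0$ gives the second inequality.

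Convolving the first inequality with $g_\alpha$ and letting $\delta\downarrow0$ gives $|w|\le g_\alpha*|f_1-f_2|$. With (4.2), this is the first part of (4.5).

For the scheme, let $W=U-U'$ and $\psi_n=|W_n|$. By Proposition 3.1,
$$(D\psi)_n\le\Big\langle(DW)_n,\frac{W_n}{|W_n|}\Big\rangle\ \text{ if }W_n\ne0,\qquad(D\psi)_n\le-|(DW)_n|\ \text{ if }W_n=0. \tag{4.6}$$
Hence $(D\psi)_n\le|F_n-F_n'|$. Since $|\widehat W|\le\widehat\psi$, the second part follows. ∎

The next estimate needs no energy. It rests on translation invariance and on $\cos(\alpha\pi/2)>0$.

**Lemma 4.6** (square integrable data). *A normalized problem with $f\in L^2(0,T)$ has a strong solution, and*
$$\cos(\alpha\pi/2)\,\|\partial^\alpha u\|_{L^2}\le\|f\|_{L^2}.$$
*Moreover, $\partial^\alpha+A$ is maximal monotone and strongly monotone in $L^2(0,T)$.*

*Proof.* Extend $f$ by zero. Under the Laplace transform, $\partial^\alpha$ is multiplication by $z^\alpha$. It is therefore maximal monotone in $L^2(0,\infty)$, and its domain consists of the functions whose zero extension lies in $H^\alpha(\mathbb R)$. So, for $0<\mu\le1$, there is such a function $u_\mu$ with
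$$\partial^\alpha u_\mu+\mu u_\mu+A_\mu u_\mu=f.$$
Since $A_\mu0=0$, this holds on all of $\mathbb R$.

Write $\Delta_hw=w-w(\cdot-h)$. By monotonicity,
$$\int_{\mathbb R}\langle\partial^\alpha\Delta_hu_\mu,\Delta_hu_\mu\rangle\le\int_{\mathbb R}\langle\Delta_hf,\Delta_hu_\mu\rangle.$$
Apply Plancherel's theorem and integrate against $h^{-1-\alpha}dh$. The integral $\int_0^\infty|1-e^{-ih\zeta}|^2h^{-1-\alpha}dh$ is a positive multiple of $|\zeta|^\alpha$. Thus, with $\mathcal F$ the Fourier transform,
$$\cos(\alpha\pi/2)\int|\zeta|^{2\alpha}|\mathcal Fu_\mu|^2\,d\zeta\le\int|\zeta|^\alpha|\mathcal Fu_\mu|\,|\mathcal Ff|\,d\zeta.$$
This proves the estimate for $u_\mu$.

It follows that $u_\mu$ and $A_\mu u_\mu$ are bounded in $L^2(0,T)$. Since $A_\mu u_\mu\in AJ_\mu u_\mu$,
$$\langle A_\mu u_\mu-A_{\mu'}u_{\mu'},u_\mu-u_{\mu'}\rangle\ge\langle A_\mu u_\mu-A_{\mu'}u_{\mu'},\mu A_\mu u_\mu-\mu'A_{\mu'}u_{\mu'}\rangle.$$
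By (2.2), $\|u_\mu-u_{\mu'}\|^2_{L^2(0,T)}=O(\mu+\mu')$. Hence $u_\mu$ and $J_\mu u_\mu$ converge strongly to some $u$, while $A_\mu u_\mu$ converges weakly to $f-\partial^\alpha u$. The realization of $A$ in $L^2(0,T)$ is demiclosed, so $u$ is a strong solution with the stated bound.

Finally, $\partial^\alpha+A$ is strongly monotone by (2.2), and we have shown that it is onto. Its inverse is then monotone, Lipschitz and everywhere defined, hence maximal. ∎

*Proof of Theorem 4.3.* Normalize with $(x,y)=(J_{T^\alpha}u_0,A_{T^\alpha}u_0)$. This changes $f$ and $V$ by functions of $L^1$ norm at most $CT\kappa(T)$, so we may assume that the problem is normalized. Existence and uniqueness follow from Lemma 4.6 and (4.5).

*Step 1: decomposition.* Fix $\lambda>0$. The functional $v\mapsto\lambda\int_0^T|v-u|$ is convex and continuous on $L^2(0,T)$. By Lemma 4.6, the sum of its subdifferential and $\partial^\alpha+A$ has a zero $v$. Thus $v$ is a strong solution with a right hand side $f^*$ such that
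$$|f^*|\le\lambda,\qquad f^*=\lambda\frac{w}{|w|}\quad\text{wherever }w:=u-v\ne0.$$
Let $Z=\{t\in(0,T):w(t)=0\}$ and $Z^c=(0,T)\setminus Z$. For $t\in Z$ we have $B_\delta w(t,s)\uparrow|w(t-s)|$ as $\delta\downarrow0$. So the second inequality in (4.4) gives
$$\lambda|Z^c|+\int_Z\nu*|w|\le\int_{Z^c}|f|. \tag{4.7}$$
At almost every point of $Z$, therefore, the Marchaud integral of $w$ converges absolutely. There $V$ exists, and
$$|V-\partial^\alpha v|\le\nu*|w|. \tag{4.8}$$
Since $|Z^c|\le\|f\|_{L^1}/\lambda$ and $\lambda$ is arbitrary, $V$ exists almost everywhere.

*Step 2: the equation.* Take any $(x,y)\in A$ and define $\tilde u,\tilde f$ by (4.2). Comparing $\tilde u$ with the zero solution in (4.4), we get
$$\partial^\alpha\phi_1(\tilde u)\le\langle\tilde f,\nabla\phi_1(\tilde u)\rangle-\mathcal B_1\tilde u ,$$
and the right hand side is integrable. Convolve with $\mathcal K_\varepsilon$, use (2.3) and (2.4), and let $\varepsilon\downarrow0$ along a sequence. The terms $\mathcal B_1\tilde u$ cancel, and we are left with
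$$\langle f-V-y,\,u-x\rangle\ge0\quad\text{almost everywhere}.$$
Let $(x,y)$ run through a countable dense subset of $A$. Maximality gives $f-V\in Au$ almost everywhere.

*Step 3: the estimate.* On $Z$ we have $f-V\in Av$. So $v$ remains a solution if, on any measurable part of $Z$, we replace $f^*$ by $f-V+\partial^\alpha v$. Do this wherever it lowers the norm. Then $|f^*|\le\lambda$ still holds, and (4.7), (4.8) give $\|f^*\|_{L^1}\le\|f\|_{L^1}$. By Lemma 4.6 and uniqueness, $\|\partial^\alpha v\|_{L^2}^2\le C\lambda\|f\|_{L^1}$. Hence
$$|\{|V|>2\lambda\}|\le|Z^c|+\frac1\lambda\int_Z\nu*|w|+\frac1{\lambda^2}\|\partial^\alpha v\|_{L^2}^2\le\frac C\lambda\|f\|_{L^1}.\qquad∎$$

### 4.3. The scheme with bounded data

**Lemma 4.7** (Hölder continuity). *Let $U$ solve a normalized scheme with $|F_n|\le L$. Then*
$$|U_n-U_m|\le CL(t_n-t_m)^\alpha\quad(m<n),\qquad|U_n-\widehat U(s)|\le CL(t_n-s)^\alpha\quad(s\in I_n).$$

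*Proof.* Let $H$ be the maximum of $|U_n-U_m|/(t_n-t_m)^\alpha$, and fix a pair $m<n$ that attains it. We may assume $H>0$. For a function $\psi(i,j)$ of pairs $j<i$, define
$$\mathcal L\psi=\beta_{nm}\psi(n,m)+\sum_{m<i<n}b_{ni}\big(\psi(n,m)-\psi(i,m)\big)+\sum_{i<m}(b_{mi}-b_{ni})\big(\psi(n,m)-\psi(n,i)\big).$$
All coefficients are nonnegative by Proposition 3.1. Expanding the sums shows that, for any sequence $W$,
$$\mathcal L[W_i-W_j]=(DW)_n-(DW)_m .$$
In particular, $\mathcal L[t_i-t_j]\ge0$ by Lemma 3.2.

Let $d=t_n-t_m$. Concavity gives $d^\alpha-s^\alpha\ge\alpha d^{\alpha-1}(d-s)$ for $s\geq 0$. Using Lemma 3.2 again,
$$\mathcal L[(t_i-t_j)^\alpha]\ge\alpha d^{\alpha-1}\mathcal L[t_i-t_j]+(1-\alpha)\beta_{nm}d^\alpha\ge\frac{1-\alpha}{\Gamma(1-\alpha)}.$$

Let $e$ be the unit vector along $U_n-U_m$. Then $\psi(i,j)=\langle U_i-U_j,e\rangle$ is at most $H(t_i-t_j)^\alpha$, with equality at $(n,m)$. Setting $F_0=\Xi_0=0\in AU_0$, monotonicity yields
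$$\frac{(1-\alpha)H}{\Gamma(1-\alpha)}\le\mathcal L\psi=\langle(DU)_n-(DU)_m,e\rangle\le\langle F_n-F_m,e\rangle\le2L.$$
This is the first claim. For $s\in I_n$, Jensen's inequality and Lemma 3.2 give
$$|U_n-\widehat U(s)|\le H\sum_{i\le n}\varphi_i(s)(t_n-t_i)^\alpha\le H\big(t_n-\widehat\ell(s)\big)^\alpha\le H(t_n-s)^\alpha.\qquad∎$$

Next we regard $\overline U$ as an exact solution of a perturbed continuous problem. This lets us use Theorem 4.3, although the partition has no translation invariance.

**Lemma 4.8** (local oscillation). *Let $U$ be as in Lemma 4.7. For every node $b=t_n$ and every $r>0$ there is $y\in\mathcal H$ such that*
$$|\{t\in(b-r,b):|\overline\Xi(t)-y|>\sigma\}|\le\frac{CLr}\sigma\qquad\text{for all }\sigma>0.$$

*Proof.* Let $a=b-r$, which may be negative, and $I=(a,b)$. Set $\rho=\overline U-\widehat U$ and $R=\partial^\alpha\rho$. The function $R$ is integrable, because $\overline U$ is a step function. On $(-\infty,T)$,
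$$\partial^\alpha\overline U+\overline\Xi=\overline F+R,\qquad\overline\Xi\in A\overline U.$$

For bounded $w$ and $t>a$, define $P[w](t)=\int_{-\infty}^aw(s)\nu(t-s)\,ds$. For $w=\rho$ or $w=\overline U$ we have $\partial^\alpha(w1_{t>a})=\partial^\alpha w+P[w]$ on $I$. If $|w(s)|\le(b-s)^\alpha$ for $s<a$, then for $t\in I$
$$|P[w](t)-P[w](b)|\le\int_{-\infty}^a(b-s)^\alpha\big(\nu(t-s)-\nu(b-s)\big)ds\le C\Big(\frac r{t-a}\Big)^\alpha. \tag{4.9}$$
Indeed, the range $s>a-r$ contributes at most $(2r)^\alpha g_{1-\alpha}(t-a)$, and elsewhere the integrand is at most $Cr(a-s)^{-2}$. By Lemma 4.7, estimate (4.9) applies to $\rho$ and to $\overline U-U_n$, with an extra factor $CL$.

*Step 1: the residual.* We claim that
$$\int_I|R+P[\rho](b)|\le CLr. \tag{4.10}$$
The nodes cut $I$ into intervals $Q$. Let $\Pi$ denote averaging over each of them. On $I$,
$$R=(R-\Pi R)+\Pi\partial^\alpha(\rho1_{t>a})-\Pi P[\rho].$$
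By (4.9), the last term is within $CLr$ of $-P[\rho](b)$ in $L^1(I)$.

For the first term, note that $R=0$ at negative times, while on $I_k$
$$R(t)=\int_{-\infty}^{t_{k-1}}\big(U_k-\overline U(s)\big)\nu(t-s)\,ds-(DU)_k .$$
Estimate (4.9), with $I_k$ in place of $I$, gives $|R(t)-R(t_k)|\le CL\tau_k^\alpha(t-t_{k-1})^{-\alpha}$. This bound is decreasing in $t$, and $Q=I\cap I_k$ has right endpoint $t_k$. Hence $\int_Q|R-\Pi R|\le CL|Q|$.

The integrals of the middle term over the intervals $Q$ are the increments of
$$g_{1-\alpha}*(\rho1_{t>a})=\sum_Qg_{1-\alpha}*(\rho1_Q).$$
The summand for $Q=I\cap I_k$ vanishes before $Q$. Its norm at $t_k$, and its total variation after $t_k$, are both at most
$$\int_Qg_{1-\alpha}(t_k-s)|\rho(s)|\,ds\le CL|Q|,$$
by Lemma 4.7. Summing over $Q$ proves (4.10).

*Step 2: restarting at $a$.* Let $\Lambda=\overline F+R+P[\overline U-U_n]$. By (4.9) and (4.10), there is $c\in\mathcal H$ with $\int_I|\Lambda-c|\le CLr$. Put $\gamma=g_{1-\alpha}(r)$, and choose $(x,y)\in A$ with
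$$y+\gamma(x-U_n)=c.$$
On $I$, the function $\overline U-x$ is a strong solution of the normalized problem for $A^{x,y}$ that starts at time $a$. Its right hand side is
$$\tilde f(t)=\Lambda(t)-c+\big(g_{1-\alpha}(t-a)-\gamma\big)(U_n-x),$$
and its Caputo derivative is $\tilde f-(\overline\Xi-y)$.

Compare this solution with zero in (4.5), and convolve with $g_{1-\alpha}$. This gives
$$\int_Ig_{1-\alpha}(b-s)|\overline U(s)-x|\,ds\le\int_I|\tilde f|\le CLr+\big(g_{2-\alpha}(r)-r\gamma\big)|U_n-x|.$$
By Lemma 4.7, the left hand side is at least $g_{2-\alpha}(r)|U_n-x|-CLr$. Hence $\gamma|U_n-x|\le CL$. Since $g_{2-\alpha}(r)=r\gamma/(1-\alpha)$, we conclude that $\int_I|\tilde f|\le CLr$. Theorem 4.3 on $I$, together with Chebyshev's inequality for $\tilde f$, completes the proof. ∎

### 4.4. Discrete maximal regularity

*Proof of Theorem 4.4.* Let $q\in(1,p)$ be as in Proposition 2.1, and set
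$$\mathcal R(\lambda)=\lambda^{-q}\int_{\{|\overline F|>\lambda\}}|\overline F|^q\omega+\omega(\{\kappa>\lambda\}).$$
We shall find $K$, depending only on $\alpha,p,[\omega]_p$, such that for all $\lambda>0$
$$\omega(\{|\overline\Xi|>3K\lambda\})\le\tfrac12\,3^{-p}\,\omega(\{|\overline\Xi|>K\lambda\})+C\mathcal R(\lambda). \tag{4.11}$$
This suffices. Indeed, multiply by $\lambda^{p-1}$ and integrate. The first term on the right can be absorbed because $\overline\Xi$ is bounded, and
$$\int_0^\infty\lambda^{p-1}\mathcal R(\lambda)\,d\lambda=\frac1{p-q}\|\overline F\|_{L^p(\omega)}^p+\frac1p\|\kappa\|_{L^p(\omega)}^p .$$

*Step 1: normalization.* Fix $\lambda$ and write $\{t\in(0,T):\kappa(t)>\lambda\}=(0,t_*)$. If $t_*=T$, then (4.11) is trivial. Otherwise, Section 2.1 provides $(x,y)\in A$ with
$$|y|\le\lambda,\qquad|u_0-x|\le\lambda t_*^\alpha .$$
Here $x=J_{t_*^\alpha}u_0$ if $t_*>0$, and $x=u_0$ if $t_*=0$. Define $\tilde U,\tilde F$ by (4.3), and let $h_n=(|\tilde F_n|-3\lambda)_+$. Lemma 3.2 gives $b_{n0}\le t_n^{-\alpha}$, so
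$$\overline h\le|\overline F|1_{\{|\overline F|>\lambda\}}+\lambda(t_*/t)^\alpha1_{(0,t_*)}.$$
For $t>2t_*$, the maximal function of the last term is at most $C\lambda t_*/t$. Since $M1_{(0,t_*)}(t)=\min\{1,t_*/t\}$, it follows that
$$\min\{M\overline h,\lambda\}\le M\big(\overline F1_{\{|\overline F|>\lambda\}}\big)+C\lambda M1_{(0,t_*)}.$$
By Proposition 2.1,
$$\int_0^T\min\{M\overline h,\lambda\}^q\,\omega\le C\lambda^q\mathcal R(\lambda). \tag{4.12}$$

*Step 2: decomposition.* Starting from $Y_0=0$, choose $Y_n$ and $F_n^*$ recursively so that, with $W=\tilde U-Y$,
$$\Xi_n^*:=F_n^*-(DY)_n\in A^{x,y}Y_n,\qquad|F_n^*|\le4\lambda,\qquad F_n^*=4\lambda\frac{W_n}{|W_n|}\ \text{ if }W_n\ne0.$$
This is possible because $A^{x,y}+4\lambda\,\partial|\cdot-\tilde U_n|$ is maximal monotone.

Let $\psi_n=|W_n|$. Set $\chi_n=\lambda$ if $\psi_n>0$, and $\chi_n=\min\{\lambda,\sum_{i<n}b_{ni}\psi_i\}$ if $\psi_n=0$. By (4.6) and monotonicity,
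$$(D\psi)_n\le h_n-\chi_n. \tag{4.13}$$
Let $B=\{\overline\chi=\lambda\}\cup\{\overline h>\lambda\}$, which is a union of cells $I_n$. On every other cell we have $|(DW)_n|\le\lambda$ and $|\tilde F_n|\le4\lambda$. Since $\Xi_n-\Xi_n^*=y+\tilde F_n-F_n^*-(DW)_n$, we obtain
$$|\overline\Xi-\overline{\Xi^*}|\le10\lambda\quad\text{outside }B. \tag{4.14}$$

*Step 3: the size of $B$.* Let $0<\sigma<\lambda$, and let $(t_m,t_k]$ be a maximal interval in $\{\overline\chi>\sigma\}$. Either $m=0$ or $\chi_m\le\sigma$. In both cases $\psi_m=0$, and Proposition 3.1 gives $\sum_{i<m}b_{ni}\psi_i\le\sigma$ for all $n>m$.

Let $\psi'$ be obtained from $\psi$ by setting its entries up to index $m$ to zero. By (4.13), $(D\psi')_n\le h_n-\chi_n+\sigma$ for $n>m$. Then (3.1) yields
$$\int_{t_m}^t(\overline\chi-\sigma)\le\int_{t_m}^t\overline h\le(t-t_m)M\overline h(t),\qquad t_m<t\le t_k .$$
The integrand on the left is positive. So the set $\{\overline\chi>2\sigma,\ M\overline h\le\eta\sigma\}\cap(t_m,t_k)$ satisfies the hypothesis of Lemma 2.2. Choose $\eta$ for $\varepsilon=2^{-q-1}$ and sum over the maximal intervals:
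$$\omega(\{\overline\chi>2\sigma\})\le2^{-q-1}\omega(\{\overline\chi>\sigma\})+\omega(\{M\overline h>\eta\sigma\}).$$
Multiply by $\sigma^{q-1}$ and integrate over $(0,\lambda)$. As $\overline\chi\le\lambda$, this gives
$$\int\overline\chi^q\omega\le C\int\min\{M\overline h,\lambda\}^q\omega.$$
Since also $\overline h\le M\overline h$, estimate (4.12) shows that
$$\omega(B)\le C\mathcal R(\lambda). \tag{4.15}$$

*Step 4: proof of (4.11).* Let $\theta\in(0,1/8)$, to be chosen. Apply Lemma 4.8 to $Y$ and use (4.14). We obtain $K=K(\alpha,\theta)$ with the following property: for every node $c$ with $M1_B(c)\le\theta$ and every $r>0$, there is $z\in\mathcal H$ such that
$$|\{t\in(c-r,c):|\overline\Xi(t)-z|>K\lambda\}|\le2\theta r. \tag{4.16}$$

Let $S=\{|\overline\Xi|>K\lambda\}$ and $\Omega=\{t\in(0,T):M1_S(t)>\frac12\}$. The set $\Omega$ is open, contains $S\cap(0,T)$, and satisfies $\omega(\Omega)\le C\omega(S)$. Let $E$ be the union of the cells $I_n$ with $|\Xi_n|>3K\lambda$ and $M1_B(t_n)\le\theta$.

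Take a component $(a,b)$ of $\Omega$ and a point $t\in E\cap(a,b)$. Let $c$ be the right endpoint of the cell containing $t$, and use (4.16) with $r=2(c-a)$. The set in (4.16) has measure at most $4\theta(c-a)<\frac12(c-a)$. On the other hand, $M1_S(a)\le\frac12$, so at least half of $(2a-c,a)$ lies outside $S$. Some point therefore avoids both sets, and this gives $|z|\le2K\lambda$.

Consequently $E\cap(a,c)$ is contained in the set in (4.16), and $|E\cap(a,c)|\le4\theta(c-a)$. Since $(t,c)\subset E$, we also have $|E\cap(a,t)|\le4\theta(t-a)$. By Lemma 2.2 we can now fix $\theta$, depending only on $p$ and $[\omega]_p$, so that
$$\omega(E)\le\tfrac12\,3^{-p}\,\omega(S).$$

The remaining cells of $\{|\overline\Xi|>3K\lambda\}$ have $M1_B(t_n)>\theta$. Because $1_B$ is constant on $I_n$, we have $M1_B>\theta$ on the whole of such a cell. Their total weight is thus at most $C\omega(B)$, and (4.15) gives (4.11). ∎

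### 4.5. Existence, regularity and sharpness

*Proof of Theorem 4.2.* Uniqueness follows from (4.5). If $u$ is a strong solution, then (2.1) gives, almost everywhere,
$$\kappa(t)\le|\xi(t)|+t^{-\alpha}\,g_\alpha*|V|(t)\le|\xi(t)|+C\,MV(t).$$
Together with $f=V+\xi$ and Proposition 2.1, this proves necessity and the lower bound.

For sufficiency, let $u$ be the mild solution. We first show that $\widehat U\to u$ in $L^1$ whenever $\tau\to0$ and $\overline F\to f$ in $L^1$.

Suppose that the problem is normalized, $f$ is bounded, and the $F_n$ are its cell averages. By Lemma 4.6, $u$ is a strong solution with $\partial^\alpha u\in L^2$. For $e=u-\widehat U$, monotonicity gives
$$\langle\partial^\alpha e,e\rangle\le\langle f-\overline F,u-\overline U\rangle+\langle\partial^\alpha e,\overline U-\widehat U\rangle.$$
By Theorem 4.4, $\partial^\alpha e$ is bounded in $L^2$. By Lemma 4.7, $\overline U$ is bounded and $\overline U-\widehat U\to0$ uniformly. Hence $e\to0$ in $L^2$, by (2.2). By (4.5) and density, the claim follows for all normalized problems.

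For general problems, let $\overline b$ be the step function with values $b_{n0}$. Lemma 3.2 gives $\liminf_{\tau\to0}\overline b\ge g_{1-\alpha}$ pointwise, while
$$\int_0^T\overline b=g_{1-\alpha}*(1-\varphi_0)(T)\le\int_0^Tg_{1-\alpha}.$$
Hence $\overline b\to g_{1-\alpha}$ and $\varphi_0=1-g_\alpha*\overline b\to0$ in $L^1$. So the right hand sides in (4.3) converge to that in (4.2). The interpolant of $\tilde U$ is $\widehat U-x-\varphi_0(u_0-x)$, and the claim follows.

Now let $f,\kappa\in L^p(\omega)$. Choose partitions with $\tau\to0$ and step functions $\overline F\to f$ in $L^p(\omega)$. By Theorem 4.4, a subsequence of $\overline{DU}$ converges weakly in $L^p(\omega)$ to some $V$ that satisfies the upper bound. Passing to the limit gives $u=u_0+g_\alpha*V$. By (2.3) and Theorem 4.3, $f-V\in Au$ almost everywhere. ∎

By (2.1), when $\omega=1$ and $\alpha p<1$ every initial value is admissible. To compare with [12], define
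$$\mathcal N_p=\|f\|_{L^p_\alpha}+\sup_{0<t\le T}t^{\alpha/p}\kappa(t).$$

**Corollary 4.9** (Hölder regularity). *If $1<p<\infty$ and $\mathcal N_p<\infty$, then (1.1) has a unique strong solution, and*
$$\|D_c^\alpha u\|_{L^p_\alpha}\le C\mathcal N_p,\qquad|u(t)-u(s)|\le C\mathcal N_p|t-s|^{\alpha/p'},\qquad u(0)=u_0.$$

*Proof.* The weight $\omega(s)=(t-s)^{\alpha-1}$ on $(0,t)$ is increasing, and its mean over $(a,c)$ is at most $\omega(a)/\alpha$. Hence $[\omega]_p\le1/\alpha$. Also, $\int_0^ts^{-\alpha}\omega(s)\,ds$ does not depend on $t$. Theorem 4.2 on each $(0,t)$ gives the first bound.

The kernel $g_\alpha(t-\cdot)-g_\alpha(s-\cdot)$ has $L^1$ norm at most $C|t-s|^\alpha$, and its modulus is at most $g_\alpha(t-\cdot)+g_\alpha(s-\cdot)$. Hölder's inequality gives the remaining claims. ∎

If $A=\partial\Phi$, then $\mu|A_\mu u_0|^2\le\Phi(u_0)-\Phi(J_\mu u_0)$. Therefore
$$\mathcal N_2\le\|f\|_{L^2_\alpha}+(\Phi(u_0)-\inf\Phi)^{1/2},$$
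and Corollary 4.9 contains [12, Theorem 4.5].

**Proposition 4.10** (sharpness).

1. *Let $\omega$ be a weight. Suppose that $\|\xi\|_{L^p(\omega)}\le C_0\|f\|_{L^p(\omega)}$ holds for $\mathcal H=\mathbb R$, $u_0=0$, all bounded $f$, and all linear $A>0$. Then $\omega\in\mathcal A_p^-$.*
2. *For $\omega=1$, there is no such bound uniform in $A$ and $\mathcal H$ if $p=1$, if $p=\infty$, or if $\alpha=1$.*

*Proof.* For $A=r^{-\alpha}$ we have $\xi=k_r*f$, where $k_r(t)=r^{-1}k(t/r)$ and $k(t)=-\frac d{dt}E_\alpha(-t^\alpha)$. Here $E_\alpha$ is the Mittag-Leffler function. The kernel $k$ is positive and decreasing, so $k_r\ge k(1)/r$ on $(0,r)$.

Given $a<b<c$, take $r=c-a$ and $f=\min\{\omega^{1-p'},n\}1_{(a,b)}$. Then $f^p\omega\le f$, and the assumed bound gives
$$\Big(\frac{k(1)}r\int_a^bf\Big)^p\int_b^c\omega\le C_0^p\int_a^bf.$$
Letting $n\to\infty$ proves the first claim.

Next take $T=1$, $\mathcal H=\mathbb R^n$ and $A=\operatorname{diag}(2^{j\alpha})_{j=1}^n$. Let $f(1-s)$ be the $j$-th basis vector for $2^{-j-1}<s<2^{-j}$, and zero otherwise. The function $\xi$ is continuous, and each component of $\xi(1)$ is at least $k(1)/2$. So $f\mapsto\xi$ has norm at least $k(1)\sqrt n/2$ on $L^\infty$. By duality and time reversal, it has the same norm on $L^1$.

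Finally, for $\alpha=1$ take $\mathcal H=\mathbb C\simeq\mathbb R^2$, $A=i\mu$ and $f=e^{-i\mu t}$. Then $u=te^{-i\mu t}$ and $|\xi|=\mu t$, with $\mu>0$ arbitrary. ∎

## 5. Time fractional monotone flows: Numerics

In this section $F_n$ is the average of $f$ over $I_n$. Set $G=g_\alpha*(f-\overline F)$. We use the following linear estimates from [12, Lemmas 2.4–2.6], which hold on every partition:
$$\|\overline F\|_{L^p_\alpha}\le C\|f\|_{L^p_\alpha}\qquad(1\le p<\infty), \tag{5.1}$$
$$\tau^{\alpha/2}\|G\|_{L^\infty}+\|G\|_{L^2_\alpha}\le C\tau^\alpha\|f\|_{L^2_\alpha},\qquad\|\widehat U-\overline U\|_{L^2_\alpha}\le C\tau^\alpha\|\overline{DU}\|_{L^2_\alpha}. \tag{5.2}$$

### 5.1. A priori error analysis

**Theorem 5.1** (rate of convergence). *Let $A$ be maximal monotone and $1<p\le2$. On every partition,*
$$\|u-\widehat U\|_{L^\infty}\le C\,\tau^{\alpha/p'}\,\mathcal N_p,$$
*where $C$ depends only on $\alpha$ and $p$.*

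For $p>2$, finiteness of $\mathcal N_p$ implies that of $\mathcal N_2$, so the order is $\alpha/2$.

*Proof.* Let $p=2$. Apply Theorem 4.4 on $(0,t_n)$ with the weight $(t_n-s)^{\alpha-1}$, and use (5.1). This bounds $\int_0^t(t-s)^{\alpha-1}|\overline{DU}|^2ds$ by $C\mathcal N_2^2$ at every node $t$. For $t\in I_n$, the integral is at most the sum of its values at $t_{n-1}$ and $t_n$. With Corollary 4.9, we get
$$\|\overline{DU}\|_{L^2_\alpha}+\|\xi-\overline\Xi\|_{L^2_\alpha}\le C\mathcal N_2.$$

We can now argue as in [12, Lemma 4.9]. The function $e=u-\widehat U-G$ satisfies $\partial^\alpha e=\overline\Xi-\xi$, so $\langle\partial^\alpha e,u-\overline U\rangle\le0$. By (2.2) and (5.2),
$$\tfrac12|e|^2\le g_\alpha*\big(|\xi-\overline\Xi|\,|\overline U-\widehat U-G|\big)\le C\tau^\alpha\mathcal N_2^2 .$$
The bound on $\|G\|_{L^\infty}$ completes this case.

Let $p<2$. Set $L=\tau^{-\alpha/p}\mathcal N_p$, and consider the data $f'=f1_{\{|f|\le L\}}$ and $u_0'=J_{\tau^\alpha}u_0$. Then
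$$|u_0-u_0'|+\|f-f'\|_{L^1_\alpha}\le\tau^\alpha\kappa(\tau)+L^{1-p}\mathcal N_p^p\le2\tau^{\alpha/p'}\mathcal N_p.$$
By (4.5) and (5.1), this change of data moves $u$ and $\widehat U$ by at most $C\tau^{\alpha/p'}\mathcal N_p$.

For the new data, $\|f'\|_{L^2_\alpha}^2\le L^{2-p}\mathcal N_p^p$. Moreover, $|A_{t^\alpha}u_0'|$ is at most $\kappa(\tau)$ for $t\le\tau$, and at most $\kappa(t)+(\tau/t)^\alpha\kappa(\tau)$ for $t\ge\tau$. So the new data have $\mathcal N_2\le C\tau^{\alpha/2-\alpha/p}\mathcal N_p$, and the case $p=2$ concludes the proof. ∎

### 5.2. Optimality

Among bounds that are uniform in $A$, these orders cannot be improved. In particular, the order saturates at $\alpha/2$ even for gradient flows with bounded data, although Corollary 4.9 gives more regularity there.

**Proposition 5.2** (lower bounds). *Let $T=1$ and $u_0=0$, and let the partition be uniform with step $\tau$. There is $c=c(\alpha)>0$ such that:*

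1. *for $A=0$ in $\mathbb R$, some $f\neq0$ gives $\|u-\widehat U\|_{L^\infty}\ge c\,\tau^{\alpha/p'}\mathcal N_p$ for every $1<p<\infty$;*
2. *for some subdifferential $A$ in $\mathbb R^2$ with $0\in A0$, and some $f$ with $|f|\le1$, we have $\|u-\widehat U\|_{L^\infty}\ge c\,\tau^{\alpha/2}$.*

*Proof.* In both examples $f$ has mean zero on each cell, so $U=0$. For the first, take $f=1_{(0,\tau/2)}-1_{(\tau/2,\tau)}$. Then $u(\tau/2)=g_{1+\alpha}(\tau/2)$ and $\mathcal N_p^p=\tau^\alpha/\alpha$.

For the second, let $\theta=\tau^{\alpha/2}$, and let $A$ be the subdifferential of the indicator function of the cone $\{|x_2|\le\theta x_1\}$. Take $f=(0,\zeta)$ with $\zeta(t)=\sin(2\pi t/\tau)$, and put $E=\|u\|_{L^\infty}$. The vector $\xi$ lies in the polar cone, so $-\xi_1\ge\theta|\xi_2|$. Hence
$$E\ge u_1(1)\ge\theta g_\alpha(1)\int_0^1|\xi_2|.$$
Testing the second equation with $\zeta$ gives
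$$\int_0^1|\xi_2|\ge\int_0^1\xi_2\zeta=\frac12+\int_0^1u_2(s)\int_s^1g_{1-\alpha}(t-s)\zeta'(t)\,dt\,ds.$$
The inner integral is at most $C\tau^{-\alpha}$ in modulus: split it at $t=s+\tau$ and integrate the second part by parts. Since $|u_2|\le\theta E$ and $\theta^2\tau^{-\alpha}=1$, we conclude that $E\ge\frac12g_\alpha(1)\theta-CE$. ∎

## 6. Lipschitz perturbations

**Theorem 6.1** (well posedness with a perturbation). *Let $1<p<\infty$, $\omega\in\mathcal A_p^-$, and $f,\kappa\in L^p(\omega)$. Let $\Psi(t,x)$ be measurable in $t$ and $L$-Lipschitz in $x$, with $\Psi(\cdot,0)\in L^p(\omega)$. Then*
$$D_c^\alpha u+Au+\Psi(t,u)\ni f,\qquad u(0)=u_0,$$
*has a unique strong solution with $D_c^\alpha u\in L^p(\omega)$.*

*Proof.* For $v\in L^p(\omega)$, let $Sv$ be the solution given by Theorem 4.2 with right hand side $f-\Psi(\cdot,v)$. Since $|g_\alpha*V|\le g_{1+\alpha}(T)MV$, any function with Caputo derivative in $L^p(\omega)$ lies in $L^p(\omega)$. So $S$ maps this space into itself, and its fixed points are exactly the desired solutions. By (4.5), for $n\alpha\ge1$,
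$$|S^nv_1-S^nv_2|\le L^n\,g_{n\alpha}*|v_1-v_2|\le\frac{L^nT^{n\alpha}}{\Gamma(n\alpha)}\,M(v_1-v_2).$$
By Proposition 2.1, $S^n$ is a contraction for large $n$. ∎
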